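\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{\bf Unusual square roots and the loss of determinism\\ in ghost-free massive gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The potential of ghost-free massive gravity depends on the choice of a matrix square root. Golovnev and Smirnov found the quadratic Lagrangian around unusual roots of the unit matrix in three and four dimensions, and conjectured its general form. We prove the conjecture by giving the expansion to all orders in every dimension, and then go beyond perturbation theory. For generic parameters which admit an unusual vacuum, the full field equations do not determine the curvature: the product of flat space with any two-dimensional metric of small non-zero curvature is locally an exact solution. The vacuum is non-linearly unstable, and there are arbitrarily small data with infinitely many developments. Unless the two mass terms have opposite signs, exact Minkowski space can start to curve at any instant, in both massive and bimetric gravity. Determinism also fails for the principal root, around anisotropic flat vacua, in an open set of four-dimensional models.
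\end{abstract}

\section{Introduction}

A graviton mass is one of the oldest ways to modify general relativity at large distances. The linear theory is due to Fierz and Pauli \cite{FP}, and its generic non-linear completion contains a ghost \cite{BD}. The potential of de Rham, Gabadadze and Tolley \cite{dRGT} avoids this ghost, whether the second metric $f_{\mu\nu}$ is fixed \cite{HR1} or dynamical \cite{HR2}. The price is that the action contains the matrix $\sqrt{g^{-1}f}$, which is not unique. Even for $g=f$ there are unusual, or non-primary, roots which have both $+1$ and $-1$ among their eigenvalues.

Comelli et al.\ \cite{CCKPT} showed that ordinary perturbation theory fails around such roots. They also found Lorentz-violating flat vacua on non-principal branches, around which three of the five modes are strongly coupled. Golovnev and Smirnov replaced the matrix by its elementary symmetric polynomials \cite{GS1} and computed the non-analytic quadratic Lagrangians in three and four dimensions \cite{GS2}. They conjectured a formula for all dimensions, and left open the physical implications and the relation to vielbeins. Hassan and Kocic argued that covariance selects the principal root \cite{HK}. Recently Golovnev \cite{G26} disputed that argument, pointed instead to non-analyticity and complex values, and restated the conjecture. These works concern the definition of the potential and its expansion. They do not settle what the non-linear equations predict near an unusual vacuum.

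We show that, for generic parameters, the equations fail to predict even the curvature. The proof is by exact, real and smooth solutions which contain arbitrary functions. The same construction applies to the vacua of Ref.~\cite{CCKPT} and to certain vacua with the principal root.

Some related degeneracies are known. There are solutions of massive gravity whose St\"uckelberg fields contain free functions \cite{KA,MV}, but their physical metric is a fixed Einstein space. The two-dimensional St\"uckelberg model has an extra gauge symmetry \cite{dRTZ}. The closest analogue of our result that we know of is in Lovelock gravity, where tuned couplings leave metric functions undetermined \cite{Wheeler,Zegers}.

Section 2 fixes the equations and the notion of a solution. Section 3 proves the conjecture and shows that no unusual branch is both real and continuous near Minkowski space. Section 4 reduces the equations to two dimensions and solves them locally. Section 5 contains the results on the Cauchy problem, and Section 6 discusses their scope. The Appendix treats variations at the points where the square root is not smooth.

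\section{The theory and its field equations}

We work in $D\geq3$ dimensions with signature $(-,+,\ldots,+)$ and without matter. The action is
\begin{equation}\label{action}
I=M^{D-2}\int d^Dx\,\sqrt{-g}\left(\tfrac12R-W\right),\qquad
W=\sum_{n=0}^D\beta_ne_n(Q),\qquad Q^2=\mathbb X\equiv g^{-1}f,
\end{equation}
where $e_n$ are the elementary symmetric polynomials and the mass scale is absorbed into $\beta_n$. The metric $f$ is flat except in Section \ref{sec:bi}.

Let $\langle\,\cdot\,\rangle$ be the linear functional on polynomials in an auxiliary variable $z$ defined by $\langle z^n\rangle=\beta_n$. Then $W=\langle\det(\mathbb I+zQ)\rangle$, and the standard field equations take the form
\begin{equation}\label{eom}
G^\mu{}_\nu+\mathbb V^\mu{}_\nu=0,\qquad \mathbb V=\langle\adj(\mathbb I+zQ)\rangle ,
\end{equation}
where $\adj$ is the adjugate matrix. In the notation of Ref.~\cite{GS2}, $\mathbb V=\sum_n(-1)^n\beta_n\mathbb Y_{(n)}(Q)$.

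By a \emph{solution} we mean a smooth Lorentzian metric $g$ and a smooth, real, invertible, $g$-self-adjoint tensor $Q$ such that $f=g(Q\,\cdot\,,Q\,\cdot\,)$ is flat and (\ref{eom}) holds. Such a pair is a stationary point of the vielbein action \cite{HiR}. That action is polynomial in the potential, and its equations are (\ref{eom}) with $Q=E^{-1}F$, where $E$ and $F$ are the vielbeins of $g$ and $f$.

The metric formulation needs more care when $Q$ has two opposite eigenvalues. Consider the following condition:
\begin{quote}
$(\star)$ Locally $Q$ has a smooth real eigenframe, and $\mathbb V$ has equal eigenvalues on any two eigenvectors of $Q$ with opposite eigenvalues.
\end{quote}
We show in the Appendix that a solution which obeys $(\star)$ is also stationary in the formulation of Refs.~\cite{GS1,GS2}, whichever branch is used for the varied metric. All the solutions constructed below obey $(\star)$, so our conclusions hold in both formulations.

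\section{Perturbation theory in arbitrary dimension}

Let $f=\eta$ and $\eta^{-1}g=\mathbb I+\mathcal H$, and let $\lambda_i$ be the eigenvalues of the small matrix $\mathcal H$. In Refs.~\cite{GS1,GS2} the polynomials $e_n(S)$ of $S=Q^{-1}$ are defined by the identity
\begin{equation}\label{GS}
\det(z-S)\det(z+S)=\det(z^2-\mathbb I-\mathcal H).
\end{equation}
Factorising both sides shows that its solutions are exactly the symmetric polynomials of the numbers $\pm\sqrt{1+\lambda_i}$. We say that a root has type $(p,q)$ if the plus sign is taken on a set $\mathcal I_+$ of $p$ indices and the minus sign on the complementary set $\mathcal I_-$ of $q=D-p$ indices. The substitution $Q\to-Q$, $\beta_n\to(-1)^n\beta_n$ exchanges $p$ and $q$. For unusual roots we may therefore assume throughout that $p\geq2$ and $q\geq1$.

\subsection{The expansion to all orders}

We expand directly in eigenvalues, as was done for type $(3,1)$ in Ref.~\cite{G26}. Put $w_i=\sqrt{1+\lambda_i}-1$ and
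\[
u_{kl}=\left\langle(1+z)^{p-k}(1-z)^{q-l}\right\rangle ,\qquad 0\leq k\leq p,\quad 0\leq l\leq q .
\]
Since $\sqrt{-g}=(-1)^q\det S$, we have the exact formula
\begin{equation}\label{allorders}
\sqrt{-g}\,W=\Big\langle\prod_{i\in\mathcal I_+}(1+z+w_i)\prod_{j\in\mathcal I_-}(1-z+w_j)\Big\rangle
=\sum_{k,l}u_{kl}\,e_k(w_{\mathcal I_+})\,e_l(w_{\mathcal I_-}).
\end{equation}
The first order term vanishes for all $\mathcal H$ if and only if
\begin{equation}\label{vac}
u_{10}=u_{01}=0 .
\end{equation}
These two numbers are the eigenvalues of $\mathbb V$ at $g=\eta$. This explains why the naive equation of motion gave the correct vacuum conditions in each example of Ref.~\cite{GS2}.

The identity $(1+z)+(1-z)=2$ implies $2u_{kl}=u_{k-1,l}+u_{k,l-1}$ for $k,l\geq1$. Define $m_+^2=-u_{20}$ and, for $q\geq2$, $m_-^2=-u_{02}$. These numbers may have either sign. Under (\ref{vac}) the recurrence gives
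\begin{equation}\label{u}
u_{11}=0,\qquad u_{21}=-\tfrac12m_+^2,\qquad u_{12}=-\tfrac12m_-^2 .
\end{equation}
In particular the two sets of eigenvalues do not mix at second order, which is the conjecture of Ref.~\cite{GS2}.

\begin{result}\label{r1}
In any dimension, Minkowski space with a root of type $(p,q)$ is a solution if and only if (\ref{vac}) holds. The interaction is given to all orders by (\ref{allorders}), and around such a solution
\[
\sqrt{-g}\,W=u_{00}-\frac{m_+^2}{4}\sum_{\substack{i<j\\ i,j\in\mathcal I_+}}\lambda_i\lambda_j
-\frac{m_-^2}{4}\sum_{\substack{i<j\\ i,j\in\mathcal I_-}}\lambda_i\lambda_j+\mathcal O(\mathcal H^3).
\]
The second sum is absent for $q=1$.
\end{result}

For type $(2,1)$ one finds $m_+^2=2\beta_1$, for type $(3,1)$ one finds $m_+^2=2(\beta_1+\beta_2)$, and for type $(2,2)$ one finds $m_\pm^2=2(\pm\beta_1-\beta_2)$. These agree with the coefficients in Ref.~\cite{GS2}.

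We call an unusual vacuum \emph{generic} if
\begin{equation}\label{generic}
m_+^2\neq0\quad(q=1),\qquad\qquad m_+^2m_-^2\,(m_+^2-m_-^2)\neq0\quad(q\geq2).
\end{equation}
The polynomials which define $u_{10}$, $u_{01}$, $u_{20}$ and $u_{02}$ are linearly independent. Hence (\ref{generic}) removes at most three hyperplanes from the space of parameters obeying (\ref{vac}). In four dimensions it means $\beta_1+\beta_2\neq0$ for type $(3,1)$, and $\beta_1\neq0,\pm\beta_2$ for type $(2,2)$.

\subsection{The problem with reality}

The action becomes complex if two conjugate eigenvalues receive opposite signs \cite{G26}. For $D\geq3$ such an example can be repaired by placing both eigenvalues in $\mathcal I_+$. We now show that these repairs cannot be made continuously.

Suppose that (\ref{GS}) has a real continuous solution on a small connected neighbourhood of $\eta$. The roots $\pm\sqrt{1+\lambda_i}$ then vary continuously as an unordered set, and this set is invariant under complex conjugation. Take $\mathcal H=\diag(\lambda_0,\ldots,\lambda_{D-1})$ with small $\lambda_0<\lambda_1<\ldots<\lambda_{D-1}$, and increase $\lambda_0$. No sign can change while the eigenvalues are distinct. To pass $\lambda_j$, follow the path
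\[
\mathcal H^0{}_0=\lambda_j-2\rho\cos\phi,\qquad \mathcal H^j{}_0=-\mathcal H^0{}_j=\rho\sin\phi,\qquad 0\leq\phi\leq\pi .
\]
The two eigenvalues involved are $\lambda_j-\rho\cos\phi\pm\rho\sqrt{\cos2\phi}$. For small $\rho$ they stay away from all the others, so the number of minus signs in this pair is constant. At $\phi=\pi/2$ the pair is complex conjugate, so that number is $0$ or $2$. Thus $\lambda_0$ has the sign of $\lambda_j$, both before and after the passage. Passing $j=1,\ldots,D-1$ in turn, we find that all signs are equal.

\begin{result}\label{r2}
The only real continuous solutions of (\ref{GS}) near Minkowski space are those given by the principal root and by its negative.
\end{result}

A real unusual branch must therefore be treated as multivalued, for example by keeping $Q$ as a variable. As we show next, it has a large supply of real solutions.

\section{Reduction to two dimensions}\label{sec:red}

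It costs nothing to be more general here. Consider a flat vacuum with a constant diagonalisable root which has two distinct non-zero real eigenvalues $c_+$ and $c_-$, of multiplicities $p$ and $q$. The unusual vacua have $c_\pm=\pm1$. Put
\[
\Pi(z)=(1+c_+z)^{p-1}(1+c_-z)^{q-1}.
\]
The vacuum equations $\mathbb V=0$ read $\langle(1+c_\mp z)\Pi\rangle=0$, or equivalently
\begin{equation}\label{vac2}
\langle\Pi\rangle=\langle z\Pi\rangle=0 .
\end{equation}
We select one direction from each eigenspace, one of them timelike, and let the fields be arbitrary in that plane:
\begin{equation}\label{ansatz}
g=g_2+\sum_{k=1}^{D-2}dy_k^2,\qquad Q=Q_2\oplus c_+\mathbb I_{p-1}\oplus c_-\mathbb I_{q-1}.
\end{equation}
Here $g_2$ is a two-dimensional Lorentzian metric, $Q_2$ is $g_2$-self-adjoint, and neither depends on $y_k$. The metric $f$ is flat exactly when $f_2=g_2(Q_2\,\cdot\,,Q_2\,\cdot\,)$ is flat. The Einstein tensor vanishes on the two-dimensional block and equals $-\frac12R\,\mathbb I$ on the transverse block, where $R$ is the scalar curvature of $g_2$ and also of $g$.

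The matrix $\mathbb V$ is block diagonal, and its two-dimensional block is $\langle\Pi\adj(\mathbb I+zQ_2)\rangle$. This adjugate is of first degree in $z$, so the block \emph{vanishes identically} by (\ref{vac2}). On the transverse directions the eigenvalues of $\mathbb V$ are
\[
\Big\langle\frac{\Pi}{1+c_\pm z}\det(\mathbb I+zQ_2)\Big\rangle .
\]
Divide $\det(\mathbb I+zQ_2)$ by $1+c_\pm z$. The quotient is of first degree and again drops out by (\ref{vac2}), while the remainder is $\det(\mathbb I-Q_2/c_\pm)$. The full system (\ref{eom}) is therefore equivalent to
\begin{equation}\label{reduced}
R=-\mu_\pm\det\left(\mathbb I-\frac{Q_2}{c_\pm}\right),\qquad
\mu_\pm=-2\Big\langle\frac{\Pi}{1+c_\pm z}\Big\rangle .
\end{equation}
For $q=1$ only the upper equation is present. In that case we choose to impose the lower one as well, with $\mu_-=2\mu_+$. This only selects a subfamily of solutions, and it allows all types to be treated together.

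For unusual vacua, (\ref{u}) gives $\mu_\pm=m_\pm^2$, where we now set $m_-^2=2m_+^2$ if $q=1$. Write $\tau=\tr Q_2$ and $\Delta=\det Q_2$. For a generic vacuum, (\ref{reduced}) reads $1\mp\tau+\Delta=-R/m_\pm^2$, that is
\begin{equation}\label{td}
\tau=-\gamma R,\qquad \Delta=-(1+\alpha R),
\end{equation}
with
\[
\alpha=\frac12\left(\frac1{m_-^2}+\frac1{m_+^2}\right),\qquad
\gamma=\frac12\left(\frac1{m_-^2}-\frac1{m_+^2}\right)\neq0 .
\]
We always require $1+\alpha R>0$. Then $Q_2$ has one positive and one negative eigenvalue, so $Q$ has type $(p,q)$ and a smooth real eigenframe. The matrix $\mathbb V$ is zero on the plane and equals $\frac12R\,\mathbb I$ transversally. If $Q_2$ has an eigenvalue $\pm1$, then $R=0$ by (\ref{reduced}). Hence $(\star)$ holds.

\subsection{Solutions with an arbitrary two-dimensional metric}

Let $g_2$ be any smooth Lorentzian metric, and consider a point where $R\neq0$ and $1+\alpha R>0$. Equations (\ref{td}) prescribe the eigenvalues $r_0,r_1$ of $Q_2$ near this point. They are smooth and non-zero, and $r_0^2\neq r_1^2$ because they have opposite signs and $\tau\neq0$. It remains to choose the eigenvectors so that $f_2$ is flat. This is a Lorentzian version of the problem of prescribed principal strains, and we reduce it to a hyperbolic system in the spirit of DeTurck and Yang \cite{DY}.

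Fix an orthonormal coframe of $g_2$, with $d\bar E^0=-\bar\omega\wedge\bar E^1$ and $d\bar E^1=-\bar\omega\wedge\bar E^0$. Boost it by an unknown function $\vartheta$,
\[
E^0\pm E^1=e^{\pm\vartheta}(\bar E^0\pm\bar E^1),
\]
so that the connection form becomes $\bar\omega-d\vartheta$. Let $v_0,v_1$ be the frame dual to $E^0,E^1$, and take $Q_2=\diag(r_0,r_1)$ in this frame. Then $f_2=-(F^0)^2+(F^1)^2$ with $F^0=r_0E^0$ and $F^1=r_1E^1$.

Suppose that a function $\psi$ satisfies $dF^0=d\psi\wedge F^1$ and $dF^1=d\psi\wedge F^0$. Then the forms $e^{\mp\psi}(F^0\pm F^1)$ are closed, and $f_2$ is flat. In components the two conditions are
\begin{equation}\label{hyp}
\begin{aligned}
r_0\,v_0(\vartheta)-r_1\,v_0(\psi)&=v_1(r_0)+r_0\,\bar\omega(v_0),\\
r_1\,v_1(\vartheta)-r_0\,v_1(\psi)&=v_0(r_1)+r_1\,\bar\omega(v_1).
\end{aligned}
\end{equation}
The vectors $v_0,v_1$ depend on $\vartheta$ but not on its derivatives, so this is a quasilinear system in characteristic form. Its characteristic directions $v_0$ and $v_1$ are distinct. Its rows $(r_0,-r_1)$ and $(r_1,-r_0)$ are independent because $r_0^2\neq r_1^2$. The system is thus strictly hyperbolic.

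A strictly hyperbolic quasilinear system in two variables with smooth coefficients has a local smooth solution for smooth non-characteristic data \cite{CH}. A null curve of $g_2$ is transverse to both $v_0$ and $v_1$, so we may prescribe $\vartheta=\psi=0$ on it.

\begin{result}\label{r3}
Let the parameters admit a generic unusual vacuum of type $(p,q)$, and let $g_2$ be any smooth two-dimensional Lorentzian metric. Near every point where $R\neq0$ and $1+\alpha R>0$, the metric $g_2+\sum dy_k^2$ is an exact solution with a root of type $(p,q)$. The eigenvalues of this root tend to $\pm1$ as $R\to0$.
\end{result}

Within the class (\ref{ansatz}), condition (\ref{generic}) cannot be dropped. If one of the masses vanishes, (\ref{reduced}) forces $R=0$. If $q\geq2$ and $m_+^2=m_-^2\neq0$, then $\tau=0$ and $f_2=(1+\alpha R)g_2$. With $g_2=e^\varphi\eta$ this is the wave equation $\Box_\eta\varphi=m_+^2(e^\varphi-1)$, which does determine the metric from its initial data.

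\section{Homogeneous solutions and the Cauchy problem}

The freedom just found can be made explicit, and global in space. Take
\[
g_2=-dT^2+a(T)^2dX^2,\qquad R=2\ddot a/a,
\]
and let $\tau(T)$ and $\Delta(T)\neq0$ be the values required by (\ref{reduced}). Suppose that a smooth function $B(T)$ obeys
\begin{equation}\label{Bcond}
\tau B=\Delta+a^{-2},\qquad B^2>a^{-2}.
\end{equation}
In the orthonormal coframe $(dT,a\,dX)$ put
\begin{equation}\label{Q2}
Q_2=\begin{pmatrix}\tau-B&-C\\ C&B\end{pmatrix},\qquad C=\sqrt{B^2-a^{-2}} .
\end{equation}
This matrix is self-adjoint, with trace $\tau$ and determinant $\tau B-a^{-2}=\Delta$. The components of $f_2$ satisfy $f_{XX}=a^2(B^2-C^2)=1$, $f_{TX}=aC\tau$ and $\det f_2=-a^2\Delta^2$. Therefore
\begin{equation}\label{tx}
f_2=-dt^2+dx^2,\qquad dt=a|\Delta|\,dT,\qquad dx=dX+aC\tau\,dT .
\end{equation}
This metric is flat, so we have a solution. The slices of constant $T$ are also slices of constant $t$, and they are spacelike for both metrics.

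For a generic unusual vacuum, (\ref{td}) turns these requirements into
\begin{equation}\label{master}
2\,(\gamma B-\alpha)\,\ddot a=a-\frac1a,\qquad |B|>\frac1a,\qquad 1+\alpha R>0 .
\end{equation}
This is \emph{one} equation for the \emph{two} functions $a$ and $B$. When $a\equiv1$ we have $g=f$, and $B$ labels the boosts of the unusual root. For constant $B$, small oscillations have squared frequency $1/(\alpha-\gamma B)$. As a check, this tends to the masses $m_\pm^2$ of Result \ref{r1} as $B\to\pm1$. The continuous freedom of the root drops out of the action, but it returns in the dynamics as a mass which may be changed at will.

\subsection{Leaving Minkowski space}

Assume that $m_+^2m_-^2>0$, which by our convention includes all generic vacua with $q=1$. Then $|\alpha|>|\gamma|$. In any unit of time, take
\begin{equation}\label{start}
a=1\quad(T\leq0),\qquad a=1+\exp\left(-e^{1/T}\right)\quad(T>0\text{ small}).
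\end{equation}
For $T>0$ the equation in (\ref{master}) is solved by
\begin{equation}\label{Bsol}
B=\frac1\gamma\left(\alpha+\frac{a+1}{2a}\cdot\frac{a-1}{\ddot a}\right),
\end{equation}
and for the profile (\ref{start}) we have
\[
\frac{a-1}{\ddot a}=\frac{T^4e^{-2/T}}{1-(1+2T)e^{-1/T}} .
\]
This ratio vanishes with all its derivatives as $T\to0^+$. Hence $B$ joins smoothly onto the constant $\alpha/\gamma$ for $T\leq0$. Since $|\alpha/\gamma|>1$, both inequalities in (\ref{master}) hold up to some positive time. We have obtained a solution which is exactly the vacuum in the past and has $R>0$ afterwards.

If both masses are positive, then $\alpha>|\gamma|$ and the later history is almost free. Continue $R(T)$ as any positive smooth function, and solve the linear equation $\ddot a=\frac12Ra$. Then $a>1$ and $\ddot a>0$ for all $T>0$. Formula (\ref{Bsol}) gives $|B|>\alpha/|\gamma|>1>1/a$, and clearly $1+\alpha R>0$. So (\ref{master}) holds throughout.

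\begin{result}\label{r4}
Consider a generic unusual vacuum with $q=1$ or $m_+^2m_-^2>0$. There is a smooth solution which has $g=f=\eta$ and a constant unusual root for $t\leq0$, and non-zero curvature for small $t>0$. If the squared masses are positive, then after an arbitrarily short initial interval the scalar curvature can be any positive smooth function of proper time. In particular, it can diverge after an arbitrarily short proper time.
\end{result}

\subsection{Instability of every unusual root}

The last construction starts from a particular root and assumes a sign condition. We now drop both restrictions. Let $Q_0$ be any $\eta$-self-adjoint root of $\mathbb I$ of type $(p,q)$. Its eigenspaces are orthogonal and non-degenerate, so it is diagonal in some inertial frame. Boost along a spatial axis whose eigenvalue is opposite to the temporal one. This brings $Q_0$ to the form (\ref{ansatz}), (\ref{Q2}) with $a=1$, $\tau=0$ and $B=B_0$. The sign of $B_0$ is fixed by $Q_0$, but $|B_0|>1$ is arbitrary. Since $\gamma\neq0$, we can arrange that $K_0=\gamma B_0-\alpha\neq0$.

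Now prescribe $K(T)=\gamma B(T)-\alpha$ close to $K_0$, and regard (\ref{master}) as an equation for $a$. Its inequalities hold whenever $a$ is close to $1$. Its linearisation at $a=1$ is $\ddot\xi=\xi/K$.

If $K_0>0$, keep $K$ constant. Then $a=1$ is a saddle point. If $K_0=-\omega^{-2}<0$, take a small $\nu>0$ and choose
\[
\frac1{K(T)}=-\omega^2+2\nu\omega\sin2\omega T+\nu^2\sin^4\omega T .
\]
Direct differentiation shows that the linearised equation then has the solution
\[
\xi=\sin(\omega T)\,\exp\Big(\nu\int_0^T\sin^2\omega s\,ds\Big).
\]
The linearised map over the period $2\pi/\omega$ has unit determinant, so its multipliers are $e^{\pm\pi\nu/\omega}$.

In both cases $a=1$ is a hyperbolic fixed point with one expanding direction. By the unstable manifold theorem \cite{Hartman}, the non-linear equation has a solution $a\not\equiv1$ with $(a-1,\dot a)\to0$ exponentially as $T\to-\infty$. The equation gives the same decay for the higher derivatives, and (\ref{tx}) gives it for $g-\eta$. The solution is curved, since $R=(1-a^{-2})/K$.

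Finally, fix any time $T_0$ on this solution. For $T>T_0$ add to $B$ the function $\varepsilon e^{-1/(T-T_0)}$, with any small $\varepsilon$, and solve (\ref{master}) again. Suppose that two values of $\varepsilon$ gave the same $R(T)$ just after $T_0$. They would give the same $a$, and subtracting the two equations would yield $\ddot a=0$. Then $a\equiv1$ on an interval, and hence everywhere, which is a contradiction.

\begin{result}\label{r5}
For every generic unusual vacuum and every root $Q_0$ of its type, there is a curved solution on a half-space $t\leq0$ such that $g\to\eta$ exponentially, with all derivatives, as $t\to-\infty$. Its root can be kept arbitrarily close to $Q_0$. Beyond any one of its time slices, this solution has a continuum of smooth continuations with pairwise different curvature.
\end{result}

Thus the vacuum is non-linearly unstable, and uniqueness fails for data arbitrarily close to it.

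\subsection{The bimetric case}\label{sec:bi}

Add the term $\frac1{2\zeta}M^{D-2}\int d^Dx\sqrt{-f}\,R_f$, with $\zeta>0$, to the action (\ref{action}). Flatness of $f$ is then replaced by the equation
\[
\sqrt{-f}\,G_f+\zeta\sqrt{-g}\,(W\,\mathbb I-\mathbb V)=0 .
\]
On the class (\ref{ansatz}) we have $W=\Delta\langle z^2\Pi\rangle$ by (\ref{vac2}). The vacuum solves the new equation when $\langle z^2\Pi\rangle=0$, which fixes $\beta_D$. Then $W$ vanishes on the whole class, and the only new condition is
\begin{equation}\label{feq}
\sqrt{-f_2}\,R_f=-\zeta\sqrt{-g_2}\,R .
\end{equation}

Replace $a^{-2}$ by $b^2/a^2$ in (\ref{Bcond}) and (\ref{Q2}). The metric $f_2$ now has scale factor $b(T)$ and lapse $n$, with $nb=a(1+\alpha R)=a+2\alpha\ddot a$. Equation (\ref{feq}) becomes $\frac{d}{dT}(\dot b/n)=-\zeta\ddot a$. It is solved, together with (\ref{Bcond}), by
\[
b^2=1-\zeta\left(a^2-1+2\alpha\dot a^2\right),\qquad
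B=\frac1\gamma\left(\alpha+\frac{(1+\zeta)(a^2-1)+2\zeta\alpha\dot a^2}{2a\ddot a}\right).
\]
For the profile (\ref{start}), the ratio $\dot a^2/\ddot a=(a-1)/\big(1-(1+2T)e^{-1/T}\big)$ also vanishes to all orders at $T=0$. So $B$ again joins smoothly onto $\alpha/\gamma$, and the first statement of Result \ref{r4} holds in bimetric gravity for any ratio of the Planck masses.

\subsection{The principal root}

Let $f$ be flat again, and consider a vacuum of Section \ref{sec:red} with $c_+^2\neq c_-^2$ and $\mu_\pm\neq0$. No two eigenvalues of the root are opposite, so the potential is analytic near this vacuum. Equations (\ref{reduced}) read
\[
1-\frac{\tau}{c_\pm}+\frac{\Delta}{c_\pm^2}=-\frac{R}{\mu_\pm} .
\]
They determine $\tau$ and $\Delta$ as affine functions of $R$. At $R=0$ these equal $c_++c_-$ and $c_+c_-$, and both are non-zero.

In a slightly boosted frame the vacuum root has the form (\ref{Q2}) with $C>0$ and $a_0^{-2}\equiv B^2-C^2>0$. Since $\tau\neq0$, we can now \emph{define} $B=(\Delta+a^{-2})/\tau$ for every $a(T)$ which is close to $a_0$ in $C^2$. The inequality in (\ref{Bcond}) is strict at $a=a_0$ and therefore persists. No equation for $a$ is left.

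\begin{result}\label{r6}
For a flat vacuum with $c_+^2\neq c_-^2$ and $\mu_\pm\neq0$, every smooth $a(T)$ sufficiently close to $a_0$ in $C^2(\mathbb R)$ gives an exact solution. In particular, there are curved solutions which coincide with the vacuum outside any prescribed interval of time. If $c_\pm>0$, the root is the principal one everywhere.
\end{result}

The vacua of Ref.~\cite{CCKPT} are the case $D=4$, $q=1$, $c_+=1$, $c_-<0$, for which $\mu_+=2(\beta_1+\beta_2)$. They need two relations among the parameters. The case $p=q=2$ needs none, because $c_+$ and $c_-$ can adjust. Indeed, let
\begin{equation}\label{family}
\beta_n=\kappa_+\left(-\frac1{c_+}\right)^n+\kappa_-\left(-\frac1{c_-}\right)^n,\qquad n=0,1,2,3,
\end{equation}
with $\kappa_\pm\neq0$ and distinct $c_\pm>0$. For polynomials $P$ of degree at most three we have $\langle P\rangle=\kappa_+P(-1/c_+)+\kappa_-P(-1/c_-)$. So (\ref{vac2}) holds, and $\mu_\pm=-2\kappa_\pm(1-c_\mp/c_\pm)\neq0$.

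The Jacobian of (\ref{family}) with respect to $(\kappa_\pm,1/c_\pm)$ is a confluent Vandermonde determinant, equal up to sign to $\kappa_+\kappa_-(1/c_+-1/c_-)^4$. It does not vanish, so these models fill an \emph{open set} of parameters. This set contains models of the standard kind. For example, $c_+=\frac13$, $c_-=\frac12$, $\kappa_+=1$ and $\kappa_-=-8$ give
\[
(\beta_0,\beta_1,\beta_2,\beta_3)=(-7,\,13,\,-23,\,37).
\]
Here $\beta_0+3\beta_1+3\beta_2+\beta_3=0$, so the same model also has the usual vacuum $Q=\mathbb I$, with Fierz--Pauli mass squared $\beta_1+2\beta_2+\beta_3=4$.

\section{Discussion and Conclusions}

The quadratic Lagrangian around an unusual root has the conjectured form in every dimension. The absence of mixing between $\mathcal I_+$ and $\mathcal I_-$ is the lowest order of an exact property: on the class (\ref{ansatz}), the density $\sqrt{-g}\,W$ is a constant multiple of $\sqrt{-f}$. It does not depend on the lapse or on the shift along $X$. The step of the constraint analysis in which the shifts are found from their own equations therefore fails here, and there is no conflict with the count of degrees of freedom at generic points of phase space.

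The consequence is stronger than non-analyticity or strong coupling. The undetermined quantity is the scalar curvature of the physical metric, which test particles can measure. This gives a dynamical reason to reject generic unusual vacua, independent of the debate about covariance \cite{HK,G26}, and it applies equally to the vielbein theory. Result \ref{r6} shows that choosing the principal root does not by itself restore determinism. In an open set of models, some regular initial data with the principal root must also be excluded.

Our solutions are invariant under transverse translations. The homogeneous ones descend to a spatial torus, but we have not constructed asymptotically flat examples. For the parameters excluded by (\ref{generic}), Results \ref{r1} and \ref{r2} hold but the question of determinism remains open. For masses of opposite signs with $q\geq2$, we have proved non-uniqueness for arbitrarily small data but not for exactly vacuum data. Nothing here concerns small perturbations of the usual vacuum $Q=\mathbb I$.

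\appendix
\section{Variations without square root matrices}

Let $(g,Q)$ obey $(\star)$, and let $r_i$ and $\mathbb V_i$ be the eigenvalues of $Q$ and $\mathbb V$ in a common eigenframe. Vary the metric by $\varepsilon$ times a smooth compactly supported tensor.

If $\mathbb X$ is diagonalised by a matrix with condition number $k$, then the eigenvalues of $\mathbb X+\delta\mathbb X$ can be matched with those of $\mathbb X$ with errors at most $(2D-1)k\|\delta\mathbb X\|$ \cite{SS}. Hence the varied matrix has square roots of its eigenvalues, $r_i(\varepsilon)$, with $|r_i(\varepsilon)-r_i|\leq\mathrm{const}\cdot|\varepsilon|$ uniformly. We allow any measurable choice with this bound, real or complex. At a point where several $r_i^2$ coincide, this includes all the ways of distributing the split eigenvalues between the two signs, which are the branches of Ref.~\cite{GS2}.

From $W=\langle\prod_j(1+zr_j)\rangle$ and $\mathbb V_i=\langle\prod_{j\neq i}(1+zr_j)\rangle$ we get $r_i\,\partial W/\partial r_i=W-\mathbb V_i$. At a fixed point of spacetime it follows that
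\[
\delta W=\sum_i\frac{W-\mathbb V_i}{2r_i^2}\left(r_i(\varepsilon)^2-r_i^2\right)+\mathcal O(\varepsilon^2).
\]
By $(\star)$ the coefficient is constant within each group of equal $r_i^2$. So only the sum of the perturbed eigenvalues in each group enters. This sum equals $\frac1{2\pi i}\oint s\,\tr(s-\mathbb X-\delta\mathbb X)^{-1}ds$, taken around the group. It is independent of the branch, and its first variation is $\tr(P\,\delta\mathbb X)$, where $P$ is the spectral projector of the group. Therefore
\[
\delta W=\tfrac12\tr\left[(W\,\mathbb I-\mathbb V)\,\mathbb X^{-1}\delta\mathbb X\right]+o(\varepsilon),\qquad
\delta\left(\sqrt{-g}\,W\right)=-\tfrac12\sqrt{-g}\;\mathbb V_{\mu\nu}\,\delta g^{\mu\nu}+o(\varepsilon).
\]
The uniform bound on $r_i(\varepsilon)-r_i$ allows differentiation under the integral, by dominated convergence. So the first variation of (\ref{action}) exists, is the same on all branches, and vanishes when (\ref{eom}) holds. The same formula for $\delta W$, applied to variations of $f$, gives the equation used in Section \ref{sec:bi}.

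\end{document}
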